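\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathcal D}
\newcommand{\oli}{\overline}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\Srj}{\textup{(\textsf{Srj})}}
\newcommand{\qAKE}{\textup{(\textsf{qAKE})}}
\newcommand{\defi}[1]{\textsf{#1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\mult}{mult}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{keylemma}[theorem]{Key Lemma}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
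\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Pseudo-split Morphisms and Local Points in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\textsc{Pop} showed that a morphism of varieties over a number field is surjective on local points at almost all places if and only if it is pseudo-split. In characteristic $p$ his method depends on an open hypothesis of Ax--Kochen--Ershov type. We prove unconditional criteria over global function fields when the fibers are curves, when they are surfaces and $p\neq2$, and when they have dimension $d$ and $p>(d+1)!$. The dimension of the base and the degrees of the equations are arbitrary. For morphisms defined over a finite field, this removes the open hypothesis in that range. For other morphisms, our criteria involve valuations which are non-trivial on the ground field. The main tool is a N\'eron smoothening theorem over non-noetherian valuation rings.
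\end{abstract}

\maketitle

\section{Introduction/Motivation}

This note deals with the function field case of a problem of \textsc{Colliot-Th\'el\`ene} \cite[\S13]{CT}. The setting is the following:
\begin{itemize}
\item[-] $k$ is a global field, and $k_v$ is its completion at a place $v$.
\item[-] $f:X\to Y$ is a morphism of $k$-varieties whose fibers have dimension $\leqslant d$.
\end{itemize}
Varieties need not be smooth, proper or irreducible. One would like to recognize from the geometry of $f$ whether it has the property:
\[
\Srj\qquad X(k_v)\to Y(k_v)\ \text{\it is surjective for all but finitely many places } v.
\]
For number fields and smooth projective $X,Y$, with geometrically integral generic fiber, \textsc{Colliot-Th\'el\`ene} conjectured the following sufficient condition: over every discrete valuation ring $R$ of $k(Y)$ containing $k$, the generic fiber has a regular model whose special fiber has a geometrically integral component of multiplicity one. The conjecture was proved by \textsc{Denef} \cite{Df}. It was refined to an equivalence by \textsc{Loughran--Skorobogatov--Smeets} \cite{LSS}, and extended to arbitrary varieties by \textsc{Pop} \cite{Po}.

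We recall the condition which appears there. Let $y\in Y$ have residue field $L_y$. Let $w$ be a discrete or trivial valuation of $L_y$, with residue field $l$. Then $w$ is \defi{pseudo-split under $f$} if for every $\sigma$ in the absolute Galois group $G_l$ there are a point $x\in X$ above $y$ and a discrete or trivial prolongation $u$ of $w$ to its residue field $K_x$, such that:
\begin{itemize}
\item[a)] $e(u|w)=1$ if $w$ is non-trivial.
\item[b)] The residue field $m$ of $u$ is separable over $l$, and the algebraic closure of $l$ in $m$ has an $l$-embedding into the fixed field of $\sigma$.
\end{itemize}
For a function field $L|k$ over any field $k$, let $\DD(L|k)$ consist of its prime divisors and the trivial valuation. A morphism $f$ of $k$-varieties is \defi{pseudo-split} if the above holds for all $y\in Y$ and all $w\in\DD(L_y|k)$, with $u\in\DD(K_x|k)$.

\begin{theorem*}[\textsc{Pop} \cite{Po}, Theorems 1.2 and 3.2]
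Over a number field, $f$ has property \Srj\ iff it is pseudo-split. Over a global function field satisfying the hypothesis \qAKE, pseudo-split morphisms have property \Srj.
\end{theorem*}

The hypothesis \qAKE\ is a weak Ax--Kochen--Ershov principle. It guarantees that surjectivity over an ultraproduct of the $k_v$, with residue field $\kappa$, is the same as surjectivity over the henselian field $\kappa(t)^h$. In characteristic $p$ it is open. The transfer principles of \cite{AF, ADF, Di} concern existential sentences, whereas surjectivity is expressed by a $\forall\exists$-sentence. Transfer from characteristic zero needs $p$ to be large compared with the number of variables and the degrees of all the equations involved.

We obtain unconditional results under a restriction which involves only the dimension of the fibers. Say that a characteristic $p$ is \defi{admissible for $d$} if
\[
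d\leqslant1,\qquad\text{or}\qquad d=2\ \text{ and }\ p\neq2,\qquad\text{or}\qquad p>(d+1)!\,.
\]
Characteristic zero counts as $p=\infty$. The first result has the shape of \textsc{Colliot-Th\'el\`ene}'s conjecture. For $Y$ integral, a \defi{prime divisor of $k(Y)$ above $v$} is a discrete valuation prolonging $v$ whose residue field has transcendence degree $\dim Y$ over that of $v$.

\begin{theorem}\label{thmCT}
Let $k$ be a global field of characteristic $p>0$, let $f$ be proper, and let $Y$ be smooth and integral. Suppose that for almost all $v$, the prime divisors $w$ of $k(Y)$ above $v$ with $e(w|v)=1$ are pseudo-split under $f$.
\begin{itemize}
\item[\rm1)] If $p$ is admissible for $d$, then $f$ has property \Srj.
\item[\rm2)] For arbitrary $p$ and almost all $v$, the fiber above each point of $Y(k_v)$ has a closed point of degree $\leqslant d!$ over $k_v$.
\end{itemize}
\end{theorem}

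Thus the conjecture holds in admissible characteristic, provided its hypothesis is imposed on the rings $R$ containing some ring of $S$-integers of $k$, and not only on those containing $k$. For arbitrary varieties we have a necessary and sufficient condition.

\begin{theorem}\label{thmIff}
Let $f$ be a morphism of arbitrary varieties over a global function field $k$ whose characteristic is admissible for $d$. For almost all $v$ the following are equivalent:
\begin{itemize}
\item[\rm i)] $X(k_v)\to Y(k_v)$ is surjective.
\item[\rm ii)] For each closed point $y\in Y$, each place of $L_y$ of local degree one above $v$ is pseudo-split under $f$.
\end{itemize}
In particular, $f$ has property \Srj\ iff {\rm ii)} holds for almost all $v$.
\end{theorem}

For morphisms defined over a finite field, such as universal families of hypersurfaces, we prove exactly the conclusions which \cite{Po} draws from \qAKE.

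\begin{theorem}\label{thmFin}
Let $f:X\to Y$ be a morphism of arbitrary varieties over a finite field $\FF$, with fibers of dimension $\leqslant d$. If the characteristic is admissible for $d$, the following are equivalent:
\begin{itemize}
\item[\rm i)] $f$ is surjective on $\FF_q(\!(t)\!)$-points for almost all finite fields $\FF_q\supset\FF$.
\item[\rm ii)] $f$ is surjective on $\kappa(t)^h$-points for every non-principal ultraproduct $\kappa$ of these $\FF_q$.
\end{itemize}
Both hold if $f$ is pseudo-split. Further, if $k$ is a global field with field of constants $\FF$ and the base change $f_k$ is pseudo-split, then $f_k$ has property \Srj.
\end{theorem}

All three theorems rest on a statement about individual fibers. A variety over a complete discretely valued field $K$ will be called \defi{split} if it has a point in a discretely valued extension $K'|K$ with $e(K'|K)=1$ and regular residue field extension. For a smooth proper variety this means that the special fiber of a weak N\'eron model \cite[Ch.~3]{BLR} has a geometrically irreducible component.

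\begin{theorem}\label{thmUnif}
Let $f:X\to Y$ be a morphism of schemes of finite type over $\ZZ$ with fibers of dimension $\leqslant d$. There is $q_0$ such that the following holds for every non-archimedean local field $K$ whose residue field has at least $q_0$ elements, and every $y\in Y(K)$ with split fiber $X_y$:
\begin{itemize}
\item[\rm1)] If the residue characteristic of $K$ is admissible for $d$, then $X_y(K)\neq\varnothing$.
\item[\rm2)] In any case, $X_y$ has a closed point of degree $\leqslant d!$.
\end{itemize}
\end{theorem}

Here $K$ may have positive characteristic, or be a $p$-adic field with arbitrary ramification. The content of the theorem is that $q_0$ does not depend on $y$. N\'eron's smoothening process needs an unbounded number of blow-ups as $y$ varies, so it does not bound the varieties to which one would apply the Lang--Weil estimate. We prove instead a smoothening theorem over the valuation ring of an ultraproduct of local fields, without extending that field; see Key Lemma~\ref{key}. For results of this kind in residue characteristic zero, see \textsc{Popescu} \cite{Pp}.

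The proof adapts two classical ideas. The first is \textsc{Albanese}'s method \cite{Al}, as developed by \textsc{Artin} and \textsc{Abhyankar} \cite{Ab}, which bounds multiplicities by $d!$ by comparing the degree and the dimension of a large linear system. We apply it to the special fiber of a model chosen so that the center of the valuation spans the ambient projective space. The second is the induction on the dimension through fibrations in curves and their branch loci, which goes back to \textsc{Jung} and \textsc{Abhyankar}; compare \textsc{Temkin} \cite{Te}. A resolution of singularities over perfect fields whose characteristic is large in terms of the dimension was recently sketched by \textsc{Perry--Schreieder} \cite{PS}. No resolution theorem is used here.

\textsc{Pop} asks in \cite[\S3.3]{Po} whether \Srj\ implies pseudo-splitness in positive characteristic. It does not, so that an equivalence cannot have the same form as over number fields.

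\begin{example}
Let $X\subset\PP^p\times\PP^p$ be the smooth variety $\sum_{i=0}^p y_ix_i^p=0$ over a global field $k$ of characteristic $p$, and let $f$ be the projection to the $y$-space $Y$. As $[k_v:k_v^p]=p$, any $p+1$ elements of $k_v$ are linearly dependent over $k_v^p$. Hence $f$ is surjective at every place. On the other hand, the $y_i/y_0\in L=k(Y)$ are linearly independent over $L^p$, hence over $m^p$ for every separable $m|L$. So the generic fiber has no point in such a field $m$. Since it is proper, the trivial valuation of $L$ is not pseudo-split under $f$.
\end{example}

\section{Notations and Basic Facts}

\subsection{Valued fields}
For a valued field $F$ we write $\OO_F$, $\mm_F$, $vF$, $Fv$ for its valuation ring, valuation ideal, value group and residue field. Let $M$ be a valued field of residue characteristic $p$. We fix a prolongation of the valuation to $\oli M$, and form henselizations $N^h$ and strict henselizations $N^{\sh}$ of subfields $N$ inside $\oli M$.

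For a normal domain $R\subset\OO_{\oli M}$, let $R^{\sh}$ be its strict henselization at the geometric point $R\to\oli Mv$. It is a normal domain algebraic over $R$. Hence the canonical local map $R^{\sh}\to\OO_{\oli M}$ is injective, and we view it as an inclusion. If $R\subset\OO_{M^h}$, then $R^{\sh}\subset M^{\sh}$, and we set
\[
R^\sharp:=R^{\sh}\cap M^h .
\]

\begin{fact}\label{fSharp}
$R^\sharp$ is a local ring dominated by $\OO_{M^h}$, and a filtered union of \'etale $R$-algebras. The fields $\Frac R^{\sh}$ and $M^h$ are linearly disjoint over $\Frac R^\sharp$.
\end{fact}

\begin{proof}
$\Gal(M^{\sh}|M^h)$ acts on $R^{\sh}$ through a closed subgroup of the Galois group of $R^{\sh}$ over the henselization of $R$, and $R^\sharp$ is the ring of invariants.
\end{proof}

\begin{fact}\label{fTame}
Let $N$ be henselian with separably closed residue field of characteristic $p$. A finite extension $N'|N$ of degree prime to $p$ with $vN'=vN$ is trivial.
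\end{fact}

\begin{proof}
The residue degree is a power of $p$, and so is the defect, by Ostrowski's Lemma. In characteristic zero both are $1$.
\end{proof}

\begin{fact}\label{fDisc}
Let $\oli N$ be an algebraically closed valued field of residue characteristic $p$, and let $H$ be a strict henselization of the polynomial ring $\OO_{\oli N}[z]$ at a point of the special fiber. Every finite \'etale cover of $\Spec(H\otimes_{\OO_{\oli N}}\oli N)$ of degree $<p$ is trivial.
\end{fact}

\begin{proof}
Smooth morphisms are locally $1$-aspherical for the primes invertible on the base \cite[Exp.~XV, Th\'eor\`eme 2.1]{SGA}. That is, on the geometric fibers of the maps between strict localizations, all torsors under finite groups of invertible order are trivial. Apply this to the symmetric group on fewer than $p$ letters.
\end{proof}

We also use the following standard results.

\begin{fact}\label{fStd}
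\leavevmode
\begin{itemize}
\item[\rm1)] \textup{(\textsc{Greenberg} \cite{Gr})} Over an excellent henselian discrete valuation ring, a finite system of polynomial equations is solvable if it is solvable in the completion. Hence the field of fractions is existentially closed in its completion.
\item[\rm2)] \textup{(\textsc{Ax} \cite{Ax})} An infinite ultraproduct of finite fields is existentially closed in each of its regular extensions.
\item[\rm3)] Over a non-trivially valued henselian field, the rational points of a smooth connected variety are Zariski dense as soon as there is one.
\end{itemize}
\end{fact}

\subsection{Orthonormal extensions}
The next notion is a special case of that of a separated extension, due to \textsc{Baur} \cite{Ba}.

\begin{definition}
An extension $M|F$ of valued fields is \defi{orthonormal} if $Mv|Fv$ is regular, and every finite dimensional $F$-subspace of $M$ has an \defi{orthonormal basis}, i.e., a basis of units $f_i\in\OO_M^\times$ whose residues are linearly independent over $Fv$.
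\end{definition}

Such a basis satisfies $v(\sum c_if_i)=\min v(c_i)$ for $c_i\in F$. In particular, $vM=vF$.

\begin{fact}\label{fON}
\leavevmode
\begin{itemize}
\item[\rm1)] Subextensions $N|F$ and ultraproducts of orthonormal extensions are orthonormal.
\item[\rm2)] An orthonormal extension is a regular field extension.
\item[\rm3)] An extension $K'|K$ of discretely valued fields with $K$ complete, $e(K'|K)=1$, and regular residue field extension is orthonormal.
\end{itemize}
\end{fact}

\begin{proof}
To 1): The first claim is clear. The second holds because the definition amounts to a list of first order conditions on the pair of valued fields.

To 2): Prolong $v$ to $\oli F$. Using an orthonormal basis, one sees that each non-zero element of $M\otimes_F\oli F$ has an $\oli F$-multiple in the subring $\OO_M\otimes_{\OO_F}\OO_{\oli F}$ whose image in $Mv\otimes_{Fv}\oli Fv$ is non-zero. The latter ring is a domain, hence so is $M\otimes_F\oli F$.

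To 3): Let $V\subset K'$ be finite dimensional over $K$. Since $K$ is complete, $\Lambda=V\cap\OO_{K'}$ is a lattice in $V$. Since $e(K'|K)=1$, the map $\Lambda/\mm_K\Lambda\to K'v$ is injective. So any basis of $\Lambda$ is orthonormal.
\end{proof}

\subsection{Multiplicities}
Let $Z$ be a scheme of finite type and of dimension $\leqslant j$ over a field $\kappa$, and let $\xi$ be a point with values in an algebraically closed field $\Omega$. We write $\mult_j(Z,\xi)$ for the multiplicity at $\xi$ of the $j$-dimensional cycle of $Z_\Omega$. It is zero if $\xi$ lies on no $j$-dimensional component. Functions $y_1,\dots,y_j$ are \defi{transversal to $Z$ at $\xi$} if their differentials have no common zero on the tangent cone of $Z_\Omega$ at $\xi$ other than the vertex. Equivalently, the $y_i-y_i(\xi)$ generate a reduction of the maximal ideal at $\xi$.

\begin{fact}\label{fRank}
Let $M|F$ be an extension of valued fields, $\kappa=Fv$ and $\Omega=\oli Mv$. Let $R=\OO_F[y_1,\dots,y_j]\subset\OO_M$ be a polynomial ring, $C$ a finite $R$-algebra, and $\xi:C\to\Omega$ a morphism of $R$-algebras. Let $C_\xi$ be the local factor of $C\otimes_RR^{\sh}$ defined by $\xi$. If the $y_i$ are transversal to $Z=\Spec(C/\mm_FC)$ at $\xi$, then the generic rank of $C_\xi$ over $R^{\sh}$ is at most $\mult_j(Z,\xi)$.
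\end{fact}

\begin{proof}
By semicontinuity, this rank is at most the generic rank of $C_\xi/\mm_FC_\xi$ over the regular local ring $R^{\sh}/\mm_FR^{\sh}$. The latter does not change under the flat local base change to the henselization of the polynomial ring $\Omega[y_1,\dots,y_j]$ at the point $y(\xi)$. As $R^{\sh}$ has separably closed residue field, $C_\xi$ stays local, so it becomes the henselian local ring of $Z_\Omega$ at $\xi$. Its generic rank is the $j$-dimensional multiplicity of the ideal generated by the $y_i-y_i(\xi)$, and this ideal is a reduction of the maximal ideal.
\end{proof}

Here is the form of \textsc{Albanese}'s estimate which we need.

\begin{proposition}\label{pAlb}
Let $W=\Proj A\subset\PP^{h-1}_\kappa$, where $A$ is a graded quotient of the polynomial ring in $h$ variables with $\dim_\kappa A_2\leqslant c\,h$. Let $\lambda|\kappa$ be a regular extension, and let $\xi\in W(\lambda)$ have coordinates which are linearly independent over $\kappa$. Then every closed $\kappa$-subscheme $Z\subset W$ of dimension $j$ satisfies
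\[
(h-2c)\cdot\mult_j(Z,\xi)\leqslant\deg Z .
\]
\end{proposition}

\begin{proof}
Since $\lambda|\kappa$ is regular, some algebraically closed field $\Omega$ contains $h$ copies $\lambda_1,\dots,\lambda_h$ of $\lambda$ which are linearly disjoint over $\kappa$. Let $\xi_i\in\lambda_i^h$ be the copies of a coordinate vector of $\xi$. Then:
\begin{itemize}
\item[$(\dagger)$] $\xi_i$ lies in no proper subspace of $\Omega^h$ defined over the compositum of the $\lambda_{i'}$, $i'\neq i$.
\end{itemize}
Let $\Theta_i\subset\Omega^h$ be the cone over the embedded Zariski tangent space of $W_\Omega$ at $\xi_i$. It contains $\xi_i$ and is defined over $\lambda_i$. The numbers $e=\dim\Theta_i$ and $\mu=\mult_j(Z,\xi_i)$ do not depend on $i$. By $(\dagger)$, the $\xi_i$ form a basis of $\Omega^h$, and the span of $\Theta_i$ and any $r$ of the $\xi_{i'}$, $i'\neq i$, has dimension $\min(e+r,h)$. Put $\Lambda_i=\langle\xi_1,\dots,\xi_i\rangle$.

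First we show that $e\leqslant2c$. Let $\Gamma_i$ be the first infinitesimal neighborhood of $\xi_i$ in $W_\Omega$. Choose a linear form $\ell$ which vanishes on $\Lambda_{i-1}$ but not at $\xi_i$, and let $\ell'$ run through the linear forms vanishing on $\Lambda_{i-1}$. The quadrics $\ell\ell'$ vanish on $\Gamma_1,\dots,\Gamma_{i-1}$. Their restrictions to $\Gamma_i$ form a space of dimension
\[
\dim(\Theta_i+\Lambda_{i-1})/\Lambda_{i-1}=\min(e,h-i+1).
\]
Restriction to the $\Gamma_i$ factors through $A_2\otimes\Omega$. Therefore
\[
c\,h\ \geqslant\ \sum_{i=1}^h\min(e,h-i+1)\ =\ eh-\frac{e(e-1)}2\ \geqslant\ \frac{eh}2 .
\]

Now let $r=h-e+1$. For $i\leqslant r$ one has $\Theta_i+\Lambda_r=\Omega^h$, hence $\Theta_i\cap\Lambda_r=\langle\xi_i\rangle$. So $\xi_i$ is an isolated point of $W_\Omega\cap\PP(\Lambda_r)$. We may suppose that $\mu>0$, and then $j\leqslant e-1=h-r$. Take $j$ general hyperplanes containing $\PP(\Lambda_r)$. They cut $Z_\Omega\setminus\PP(\Lambda_r)$ in a finite set. Hence $\xi_1,\dots,\xi_r$ are isolated in their intersection with $Z_\Omega$, and each has intersection multiplicity $\geqslant\mu$. By the refined B\'ezout theorem \cite[Theorem~12.3]{Fu}, the multiplicities at the isolated points add up to at most $\deg Z$. Thus $r\mu\leqslant\deg Z$, and $r\geqslant h-2c$.
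\end{proof}

\section{Proof of Theorem~\ref{thmUnif}}

\subsection{Setup and reduction to the Key Lemma}
Let $M|F$ be an extension of valued fields. An $\OO_F$-subalgebra $R\subset\OO_{M^h}$ is called \defi{smoothable} if for every finitely presented $\OO_F$-algebra $A$ and every morphism $A\to R$, the composite $A\to\OO_{M^h}$ factors through a smooth $\OO_F$-algebra. Clearly, $R$ is smoothable if each of its finite subsets lies in a smoothable ring.

\begin{fact}\label{fTrans}
Let $R\subset R'\subset\OO_{M^h}$, where $R$ is smoothable and $R'$ is a filtered union of smooth $R$-algebras. Then $R'$ is smoothable.
\end{fact}

\begin{proof}
A morphism $A\to R'$ factors through a smooth $R$-algebra. Writing $R$ as a filtered colimit of finitely presented $\OO_F$-algebras, we find such an algebra $A_1\to R$ and a factorization $A\to T_1\to R'$ with $T_1$ smooth over $A_1$. Factor $A_1\to\OO_{M^h}$ through a smooth $\OO_F$-algebra $T$. Then $T_1\otimes_{A_1}T$ is as required.
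\end{proof}

\begin{keylemma}\label{key}
Let $M|F$ be a finitely generated orthonormal extension of transcendence degree $\leqslant d$, with $Fv$ infinite of characteristic $p$.
\begin{itemize}
\item[\rm1)] If $p$ is admissible for $d$, then $\OO_M$ is smoothable.
\item[\rm2)] For arbitrary $p$, there is a smooth $\OO_F$-subalgebra $T\subset\OO_{M^h}$ such that $M$ generates an extension of degree $\leqslant d!$ of $\Frac T$.
\end{itemize}
\end{keylemma}

\begin{corollary}\label{cor}
Suppose moreover that $Fv$ is existentially closed in $Mv$ and that $v$ is non-trivial. Let $Z$ be a scheme of finite type over $F$ with $Z(M)\neq\varnothing$. Then $Z$ has a point in an extension of $F^h$ of degree $\leqslant d!$. If $p$ is admissible for $d$, then $Z(F^h)\neq\varnothing$.
\end{corollary}

\begin{proof}
Let $T$ be a smooth $\OO_F$-algebra mapping to $\OO_{M^h}$. Its special fiber has a point in $Mv$, hence in $Fv$. By Hensel's Lemma, $T$ has a point in $\OO_{F^h}$.

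For the second claim we may suppose that $Z$ is affine. Since $vM=vF$, we can scale the coordinates and the equations of $Z$ so that the given point comes from a morphism $A\to\OO_M$, with $A$ finitely presented over $\OO_F$ and $Z=\Spec(A\otimes F)$. Now apply assertion 1).

For the first claim take $T$ as in assertion 2). The given point spreads out to a morphism to $Z$ from a finite flat cover of degree $\leqslant d!$ of a dense open subset of $\Spec(T\otimes F)$. This open subset has an $F^h$-point by Fact~\ref{fStd}, 3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmUnif}, assuming the Key Lemma]
Suppose that one of the two assertions fails for every $q_0$. Choose counterexamples $y_i\in Y(K_i)$ such that the sizes of the residue fields tend to infinity, and points $x_i\in X_{y_i}(K'_i)$ with $K'_i|K_i$ as in the definition of a split variety. Let $E|F$ be a non-principal ultraproduct of the $K'_i|K_i$. We obtain $y\in Y(F)$ and $x\in X_y(E)$, and $M=F(x)$ has transcendence degree $\leqslant d$ over $F$.

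The field $F$ is henselian, and $M|F$ is orthonormal by Fact~\ref{fON}. The infinite field $Fv$ is existentially closed in $Mv$ by Fact~\ref{fStd}, 2). Its characteristic is admissible if those of the $K_iv$ are. By Corollary~\ref{cor}, the assertion in question holds for $X_y$ over $F$. Being first order, it holds for $X_{y_i}$ over $K_i$ for some $i$, by \L o\'s's theorem. This is a contradiction.
\end{proof}

\subsection{Proof of the Key Lemma~\ref{key}}
If $p$ is admissible for $d$, it is so for smaller values. We may therefore suppose that the transcendence degree equals $d$, and argue by induction on $d$. By Fact~\ref{fON}, the extension $M|F$ is regular, which settles the case $d=0$. Let $d\geqslant1$, put $\kappa=Fv$, and fix a finite subset $\Phi\subset\OO_M$. For assertion 1) we must find a smoothable ring containing $\Phi$.

\subsubsection{A projective model}
Write $M=F(x_1,\dots,x_s)$. Let $V_n\subset M$ be the space of polynomials of degree $\leqslant n$ in the $x_i$, and let $h(n)=\dim_F V_n$. The projective variety $X=\Proj\bigoplus_nV_n$ has function field $M$. If $D$ is its degree, then
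\[
h(n)=Dn^d/d!+O(n^{d-1}).
\]
Take $n$ large, and an orthonormal basis $f_1,\dots,f_h$ of $V_n$, where $h=h(n)$. Let $S_r\subset V_{rn}$ be the $\OO_F$-span of the monomials of degree $r$ in the $f_i$, and let $S=\bigoplus_rS_r$. Then $S_1=V_n\cap\OO_M$. Since $vM=vF$ and $n$ is large, each element of $\Phi$ has the form $g_1/g_2$ with $g_1,g_2\in S_1$ and $v(g_2)=0$.

The module $S_r$ is finitely generated and torsion free over a valuation ring, hence free, of rank $h(rn)$. So the special fiber
\[
W=\Proj(S\otimes\kappa)\subset\PP^{h-1}_\kappa
\]
has dimension $d$ and degree $Dn^d$. The residues of the $f_i$ define a point $\xi\in W(Mv)$, whose coordinates are linearly independent over $\kappa$. For $n$ large, $h(2n)\leqslant c\,h$ with $c=2^d+1$. Proposition~\ref{pAlb} gives
\begin{equation}\label{eqMu}
\mu:=\mult_d(W,\xi)\ \leqslant\ \frac{Dn^d}{h(n)-2c}\,.
\end{equation}
The right side tends to $d!$. Hence $\mu\leqslant d!$ for $n$ large.

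\subsubsection{A projection, and the proof of assertion {\rm2)}}\label{ssProj}
Choose $\ell_0,\dots,\ell_d\in S_1$ whose reductions satisfy:
\begin{itemize}
\item[i)] They have no common zero on $W$, and $\ell_0(\xi)\neq0$.
\item[ii)] The functions $y_i=\ell_i/\ell_0$, $1\leqslant i\leqslant d$, are transversal to $W$ at $\xi$.
\end{itemize}
These are non-empty Zariski open conditions over $\oli Mv$, so they can be met over the infinite field $\kappa$. By i) and Nakayama's Lemma, $S$ is finite over $\OO_F[\ell_0,\dots,\ell_d]$. Hence
\[
B:=\OO_F[f_1/\ell_0,\dots,f_h/\ell_0]\subset\OO_M
\]
is finite over $R:=\OO_F[y_1,\dots,y_d]$. As $\Frac B=M$, the $y_i$ are algebraically independent over $F$. A local ring which contains $B$ and is dominated by $\OO_{M^h}$ contains $\Phi$. So for assertion 1) it is enough to find a smoothable ring of this kind.

The map $B\otimes_RR^{\sh}\to\OO_{M^{\sh}}$ factors through the local factor $B_\xi$, whose generic rank is $\leqslant\mu$ by Fact~\ref{fRank}. Therefore
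\begin{equation}\label{eqDeg}
[\,M\cdot\Frac R^{\sh}:\Frac R^{\sh}\,]\ \leqslant\ \mu\ \leqslant\ d!\,.
\end{equation}
By Fact~\ref{fSharp}, the same bound holds over $\Frac R^\sharp$, hence over $\Frac T$ for a large enough \'etale $R$-subalgebra $T\subset R^\sharp$. This proves assertion 2).

\subsubsection{Proof of assertion {\rm1)} for $d\leqslant2$}
Suppose that $\mu\leqslant1$. Then $B\subset R^{\sh}$, by \eqref{eqDeg} and because $R^{\sh}$ is normal. So $B\subset R^\sharp$, and $R^\sharp$ is smoothable by Facts~\ref{fSharp} and~\ref{fTrans}. This settles the case $d=1$.

It also settles the case where $M=F(x_1,x_2)$ is rational, for every $p$. Indeed, then $D=1$ and $2h(n)=n^2+3n+2$, so the right side of \eqref{eqMu} is $<2$ for large $n$.

Now let $d=2$ and $p\neq2$, and put $N=F(y_1,y_2)$. By \eqref{eqDeg}, $[MN^{\sh}:N^{\sh}]\leqslant2$. Both fields lie between $F$ and $M^{\sh}$, so they have the same value group. By Fact~\ref{fTame}, $M\subset N^{\sh}$, that is, $\OO_M\subset\OO_N^\sharp$. The ring $\OO_N$ is smoothable by the rational case. Hence so is $\OO_N^\sharp$, and we are done.

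\medskip
From now on $p>(d+1)!$.

\subsubsection{The branch points}
Since $M|F$ is separable, there is a non-zero $g\in F[x]:=F[x_1,\dots,x_s]$ such that $F[x][1/g]$ is smooth over $F$. Let $\partial_1,\dots,\partial_d$ be a basis of the $F$-derivations of $M$ which map $F[x]$ to itself. These choices are made before that of $n$. Set
\[
J=\det\big(\ell_i,\partial_1\ell_i,\dots,\partial_d\ell_i\big)_{0\leqslant i\leqslant d}
=\ell_0^{\,d+1}\det(\partial_jy_i)\ \in\ F[x].
\]
As a function of the coefficients of the $\ell_i$, this is a non-zero polynomial map. Scaling one of its non-zero coordinates to have non-zero reduction, we see that $J\neq0$ whenever the reductions of the $\ell_i$ are general enough. We assume this.

There is a constant $c'$, independent of $n$ and of the $\ell_i$, such that $gJ\in V_{n'-1}$ for $n'=(d+1)n+c'$. Let $\Delta\subset X$ be cut out by $gJ$, viewed as a form of degree $n'$. Then $\Delta$ contains the hyperplane at infinity, so $X\setminus\Delta=\Spec F[x][1/gJ]$. Consequently:
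\begin{equation}\label{eqEt}
\Spec(B\otimes F)\to\Spec(R\otimes F)\ \text{ is \'etale outside }\Delta .
\end{equation}
Let $I\subset S$ be the ideal with $I_r=S_r\cap gJV_{rn-n'}$. Then $S_r/I_r$ is free of rank $h(rn)-h(rn-n')$ for large $r$. So $Z=\Proj(S/I\otimes\kappa)\subset W$ has dimension $d-1$ and degree $n'Dn^{d-1}$. By Proposition~\ref{pAlb},
\[
\nu:=\mult_{d-1}(Z,\xi)\ \leqslant\ \frac{n'Dn^{d-1}}{h(n)-2c}\,.
\]
The right side tends to $(d+1)!$. Hence $\nu\leqslant(d+1)!<p$ for $n$ large.

Let $\ell:W\to\PP^d_\kappa$ be the projection given by the $\ell_i$. By ii), its differential kills no non-zero vector of the tangent cone of $Z$ at $\xi$, and it maps that cone to a cone of dimension $\leqslant d-1$. A general point of $\PP^d$ lies outside $\ell(Z)$, and the direction from $\ell(\xi)$ to it lies outside this cone. Transform $(\ell_0,\dots,\ell_d)$ by a general matrix in $\mathrm{GL}_{d+1}(\OO_F)$. This leaves $\Delta$ and $Z$ unchanged, preserves i) and ii), and achieves:
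\begin{itemize}
\item[iii)] $\ell_0,\dots,\ell_{d-1}$ have no common zero on $Z$, and $y_1,\dots,y_{d-1}$ are transversal to $Z$ at $\xi$.
\end{itemize}
We keep the notation of \ref{ssProj} for the new $\ell_i$. Put
\[
R_0=\OO_F[y_1,\dots,y_{d-1}],\qquad N=\Frac R_0,\qquad N_1=N^{\sh}\cap M^h .
\]
Let $C$ be the quotient of $B$ defined by $I$. By iii), $C$ is finite over $R_0$. By Fact~\ref{fRank}, the local factor $C_\xi$ of $C\otimes_{R_0}R_0^{\sh}$ has generic rank $\leqslant\nu$; if $\xi\notin Z$, we set $C_\xi=0$. Let $\mathcal A\subset\OO_{\oli N}$ be the set of images of $y_d$ under the $R_0^{\sh}$-morphisms $C_\xi\to\oli M$. Then $|\mathcal A|<p$, and each $\alpha\in\mathcal A$ has degree $<p$ over $N^{\sh}$.

These morphisms correspond to the $R_0$-morphisms $C\to\OO_{\oli M}$ with reduction $\xi$. Since $\xi$ is rational over $Mv$, it follows that $\mathcal A$ is stable under $\Aut(\oli M|M^h)$.

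\subsubsection{Moving away from the branch points}
If $\mathcal A=\varnothing$, put $z=y_d$. Otherwise let $a$ be the average of those $\alpha\in\mathcal A$ for which $v(y_d-\alpha)$ is largest. Their number is $<p$, hence a unit, so that
\[
v(y_d-a)\geqslant v(y_d-\alpha)\qquad\text{for all }\alpha\in\mathcal A .
\]
The element $a$ lies in a Galois extension of $N^{\sh}$ of degree prime to $p$. In particular it is separable over $M^h$. It is fixed by $\Aut(\oli M|M^h)$, so $a\in M^h$. Hence $N^{\sh}(a)\subset M^{\sh}$ has value group $vF$, and Fact~\ref{fTame} gives $a\in\OO_{N_1}$. Choose $b\in\OO_F$ with $v(b)=v(y_d-a)$, and put
\[
z=(y_d-a)/b\ \in\ \OO_{M^h}.
\]
In both cases $z$ is transcendental over $N$, and $R\subset\OO_{N_1}[z]$. Set
\[
H=\OO_{N_1}[z]^{\sh},\qquad H'=\OO_{\oli N}[z]^{\sh},\qquad\text{so that}\quad R^{\sh}\subset H\subset H' .
\]
For $\alpha\in\mathcal A$ choose $b_\alpha\in\oli N$ with $v(b_\alpha)=v(y_d-\alpha)$. Then $v(b)\geqslant v(b_\alpha)$ and $v(a-\alpha)\geqslant v(b_\alpha)$. So
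\[
(y_d-\alpha)/b_\alpha=(b/b_\alpha)\,z+(a-\alpha)/b_\alpha
\]
lies in $\OO_{\oli N}[z]$ and has value $0$, hence is a unit of $H'$. Therefore all the $y_d-\alpha$ are invertible in
\[
H'_F:=H'\otimes_{\OO_F}F=H'\otimes_{\OO_{\oli N}}\oli N .
\]

\subsubsection{Proof of assertion {\rm1)} for $p>(d+1)!$}
Let $B'=B_\xi\otimes_{R^{\sh}}H'_F$. It is finite over $H'_F$, and a direct factor of $B\otimes_RH'_F$. The map $C\otimes_{R_0}R_0^{\sh}\to C\otimes_BB_\xi$ factors through $C_\xi$. Hence $C\otimes_BB'$ is an algebra over $C_\xi\otimes_{R_0^{\sh}}\oli N$, where $\prod_{\alpha\in\mathcal A}(y_d-\alpha)$ is nilpotent. It is also an algebra over $H'_F$, where this product is invertible. So $C\otimes_BB'=0$, that is, the image of $\Spec B'$ avoids $\Delta$.

By \eqref{eqEt}, $B'$ is finite \'etale over $H'_F$, of degree $\leqslant\mu<p$. By Fact~\ref{fDisc} it is a product of copies of $H'_F$. The natural map $B'\to\oli M$ factors through one of them, so
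\[
M\subset\Frac H' .
\]

It remains to descend from $H'$ to $H$. Let $Q=\Frac H$, so that $N^{\sh}\subset Q\subset M^{\sh}$. The ring $H\otimes_{\OO_{N^{\sh}}}\OO_{\oli N}$ is strictly henselian and ind-\'etale over $\OO_{\oli N}[z]$. So it equals $H'$, and $\Frac H'=Q\oli N$. By \eqref{eqDeg}, the extension $QM|Q$ has degree $<p$. Thus it is separable, and lies in $QN^{\rm sep}$. By Galois theory, $QM=QN_2$ for an extension $N_2$ of $Q\cap N^{\rm sep}$ of degree $<p$. The field $Q\cap N^{\rm sep}$ is algebraic over $N^{\sh}$, and $N_2\subset M^{\sh}$ has value group $vF$. By Fact~\ref{fTame}, $N_2\subset Q$, whence $M\subset Q$.

Since $H$ is normal and $B$ is integral over $R$, we conclude that
\[
B\subset H\cap M^h=\OO_{N_1}[z]^\sharp .
\]
Finally, $N|F$ is orthonormal of transcendence degree $d-1$, so $\OO_N$ is smoothable by induction. By Facts~\ref{fSharp} and~\ref{fTrans}, the rings $\OO_{N_1}=\OO_N^\sharp$, $\OO_{N_1}[z]$ and $\OO_{N_1}[z]^\sharp$ are smoothable in turn. This completes the proof of the Key Lemma. \qed

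\section{Proof of Theorems~\ref{thmCT}, \ref{thmIff} and \ref{thmFin}}

A morphism of varieties over a global field spreads out to a morphism of schemes of finite type over $\ZZ$, with the same bound on the dimension of the fibers. So Theorem~\ref{thmUnif} applies at almost all places. We need two more preparations.

\subsection{From pseudo-split valuations to split fibers}

\begin{fact}\label{fSplit}
Let $K$ be a complete discretely valued field whose residue field $\kappa$ is perfect, with procyclic absolute Galois group. Let a point of $Y(K)$ be given by an embedding $L_y\hookrightarrow K$, and let $w$ be the induced valuation of $L_y$. If $w$ is pseudo-split under $f$, then the fiber above this point is split.
\end{fact}

\begin{proof}
Let $\sigma\in G_l$ be the restriction of a generator of $G_\kappa$, and take $x,u,m$ as in the definition. The algebraic closure $l_1$ of $l$ in $m$ embeds in $\kappa$ over $l$, and $m|l_1$ is regular. So $\kappa'=\Frac(m\otimes_{l_1}\kappa)$ is regular over $\kappa$, and it is a localization of $m\otimes_l\kappa$. Let $\pi$ be a uniformizer of $K$.

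Suppose first that $w$ is non-trivial or that $u$ is trivial. Then $\OO_u\otimes_{\OO_w}\OO_K$ is flat over $\OO_K$, with reduction $m\otimes_l\kappa$ modulo $\pi$. Localize it at the kernel of the map to $\kappa'$, and complete $\pi$-adically. The result is a discrete valuation ring $\OO_{K'}$ with uniformizer $\pi$ and residue field $\kappa'$. The map $\OO_u\to\OO_{K'}$ is injective, because its restriction to $\OO_w$ is. Thus we get the required $K'$-point.

If $w$ is trivial and $u$ is not, the completion of $K_x$ is $l$-isomorphic to $m(\!(t)\!)$, since $m|l$ is separable. The same construction, applied to $m\otimes_l\OO_K$, gives $m\hookrightarrow\OO_{K'}$. Sending $t$ to $\pi$, we obtain an $L_y$-embedding $K_x\hookrightarrow K'$.
\end{proof}

\subsection{From algebraic points to all local points}
The next lemma is, in bounded dimension, a form of the statement known as (R4), cf.\ \cite{ADF}.

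\begin{lemma}\label{lLarge}
Let $K$ be a field which carries a non-trivial henselian valuation, and whose characteristic is admissible for $d$. Let $E|K$ be an extension with a valuation $u$, trivial on $K$, such that $K$ is existentially closed in $Eu$. Then every $K$-variety $Z$ of dimension $\leqslant d$ with $Z(E)\neq\varnothing$ has a $K$-point.
\end{lemma}

\begin{proof}
We may suppose that $E|K$ is finitely generated of transcendence degree $\leqslant d$, and that $\Gamma=uE\neq0$. Let $F\subset M$ be the fields of fractions of the group algebras $K[s^\Gamma]\subset E[s^\Gamma]$, and define
\[
v\Big(\sum a_\gamma s^\gamma\Big)=\min\big(u(a_\gamma)+\gamma\big).
\]
If $(\gamma_j)$ is a basis of a finitely generated subgroup of $\Gamma$ and $u(b_j)=\gamma_j$, then $v$ restricts to the Gauss valuation in the variables $s^{\gamma_j}/b_j$ over $E$. So $v$ is a valuation, $Fv=K$, and $Mv$ is a filtered union of rational function fields over $Eu$. Hence $K$ is existentially closed in $Mv$, and in particular $Mv|K$ is regular.

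We check that $M|F$ is orthonormal. A finite dimensional $K$-subspace $V\subset E$ has a basis $(a_i)$ adapted to the filtration defined by $u$. The elements $a_is^{-u(a_i)}$ then form an orthonormal basis of $FV$. By Gaussian elimination with pivots of least value, each $F$-subspace of $FV$ has an orthonormal basis too. Every finite dimensional $F$-subspace of $M$ becomes such a subspace after multiplication by a unit of $\OO_M$.

By Corollary~\ref{cor}, $Z(F^h)\neq\varnothing$. The monoid $\Gamma_{\geqslant0}$ is a filtered union of finitely generated free monoids. Therefore $\OO_{F^h}$ is a filtered union of smooth $K$-algebras, and each of these has a $K$-point given by the residue map. So $Z$ receives a rational map from a smooth connected $K$-variety with a $K$-point. Conclude by Fact~\ref{fStd}, 3).
\end{proof}

\begin{proposition}\label{pAlg}
Let $K_0$ be the henselization of a global function field at a place, and $K$ its completion. Let $f:X\to Y$ be a morphism of $K_0$-varieties with fibers of dimension $\leqslant d$, and let the characteristic be admissible for $d$. If every point of $Y(K_0)$ lifts to $X(K)$, then $X(K)\to Y(K)$ is surjective.
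\end{proposition}

\begin{proof}
By Fact~\ref{fStd}, 1), $f$ is surjective on $K_0$-points, hence on $E$-points for every ultrapower $E$ of $K_0$. By the same fact, for a suitable $E$ there is a morphism of $\OO_{K_0}$-algebras $\OO_K\to\OO_E$, which makes $E$ an extension of $K$. Let $\pi\in K_0$ be a uniformizer. The rings $\OO_{K_0}/\pi^r$ are finite, so they coincide with $\OO_E/\pi^r$. It follows that $\OO_K\to\OO_E/\bigcap_r\pi^r\OO_E$ is an isomorphism. In other words, the valuation ring $\OO_E[1/\pi]$ contains $K$ and has residue field $K$. The fiber above any point of $Y(K)$ has an $E$-point, hence a $K$-point by Lemma~\ref{lLarge}.
\end{proof}

\subsection{Proof of Theorem~\ref{thmCT}}
Let $v$ be a place at which the hypothesis holds, and write $K=k_v=\FF_q(\!(\pi)\!)$ with $\pi\in k$. By Theorem~\ref{thmUnif}, it suffices to show that $X_y$ is split for every $y\in Y(K)$.

Let $n=\dim Y$. Extend the Frobenius of $\FF_q$ to an automorphism of an algebraic closure of the rational function field $\FF_q(t_1,\dots,t_n)$ fixing the $t_i$, and let $\kappa$ be its fixed field. Then $\kappa$ is perfect, has procyclic Galois group, and is regular over $\FF_q$. Put $K_1=\kappa(\!(\pi)\!)$.

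Take \'etale coordinates $z_1,\dots,z_n$ on $Y$ around $y$, defined over $k$. For each $r$ choose $c_{i,r}\in k$ with $c_{i,r}\equiv z_i(y)\bmod\pi^r$. For large $r$, Hensel's Lemma gives points $y_r\in Y(K_1)$ converging to $y$, with
\[
z_i(y_r)=c_{i,r}+\pi^rt_i .
\]
The elements $(z_i-c_{i,r})/\pi^r$ have algebraically independent residues at $y_r$. So $y_r$ is given by an embedding $k(Y)\hookrightarrow K_1$, and the induced valuation is a prime divisor $w$ above $v$ with $e(w|v)=1$. By Fact~\ref{fSplit}, $y_r$ lifts to $x_r\in X(K'_r)$, where $K'_r$ has uniformizer $\pi$ and its residue field is regular over $\kappa$, hence over $\FF_q$.

Let $E$ be a non-principal ultraproduct of the $K'_r$, and let $K'$ be the residue field of the valuation ring $\OO=\OO_E[1/\pi]$. Then $K'$ is a discretely valued extension of $K$ with uniformizer $\pi$, and its residue field $Ev$ is regular over $\FF_q$. The $y_r$ define a point of $Y(\OO)$ which reduces to $y$, and the $x_r$ define a lift of it to $X(E)$. As $f$ is proper, this lift lies in $X(\OO)$. Its reduction is a point of $X_y(K')$. \qed

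\subsection{Proof of Theorem~\ref{thmIff}}
Let $K=k_v$, and let $K_0$ be the henselization of $k$ at $v$, i.e., the algebraic closure of $k$ in $K$. The pairs $(y,w)$ in ii) are those defined by the points of $Y(K_0)$.

To i) $\Rightarrow$ ii): A lift to $X(K)$ gives $K_x\hookrightarrow K$. The induced valuation $u$ has $e(u|w)=1$ and trivial residue field extension.

To ii) $\Rightarrow$ i): By Fact~\ref{fSplit}, the fibers above $Y(K_0)$ are split over $K$. For almost all $v$ they have $K$-points, by Theorem~\ref{thmUnif}. Now apply Proposition~\ref{pAlg}. \qed

\subsection{Proof of Theorem~\ref{thmFin}}
Put $K=\FF_q(\!(t)\!)$ and $K_0=\FF_q(t)^h$. By Theorem~\ref{thmUnif} and Proposition~\ref{pAlg}, assertion i) holds as soon as, for every $q$, the fibers above $Y(K_0)$ are split over $K$.

Suppose that $f$ is pseudo-split. For a point of $Y(K_0)$, the field $L_y$ has transcendence degree $\leqslant1$ over $\FF$, so the induced valuation lies in $\DD(L_y|\FF)$. The fiber is split by Fact~\ref{fSplit}, and i) follows.

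To ii) $\Rightarrow$ i): Let $\kappa$ be a non-principal ultraproduct of the fields $\FF_{q^\ell}$ with $\ell$ prime. Then $\kappa|\FF_q$ is regular. Each fiber above $Y(K_0)$ has a point in $\kappa(t)^h\subset\kappa(\!(t)\!)$, hence is split.

To i) $\Rightarrow$ ii): Let $E\supset\kappa(t)^h$ be the ultraproduct of the $\FF_q(\!(t)\!)$ which corresponds to $\kappa$. Then $f$ is surjective on $E$-points. The valuation ring $\OO_E[1/t]$ contains $\kappa(t)^h$, and its residue field embeds in $\kappa(\!(t)\!)$. By Fact~\ref{fStd}, 1), Lemma~\ref{lLarge} applies to $E|\kappa(t)^h$, and gives ii).

Finally, we show that $f$ is pseudo-split if $f_k$ is. Let $y\in Y$, let $w\in\DD(L_y|\FF)$ have residue field $l$, and let $\sigma\in G_l$. The field $L'=\Frac(L_y\otimes_\FF k)$ is the residue field of a point of $Y_k$. The valuation $w$ prolongs to $w'\in\DD(L'|k)$ with the same value group and with residue field $l'=\Frac(l\otimes_\FF k)$. Since $l'|l$ is regular, $\sigma$ lifts to $\sigma'\in G_{l'}$. Choose $x'\in X_k$ and $u'$ for the pair $(w',\sigma')$. The image $x\in X$ of $x'$ and the restriction of $u'$ to $K_x$ satisfy conditions a) and b) for $(w,\sigma)$. Hence i) holds, and it implies \Srj\ for $f_k$. \qed

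\subsection{Final Remarks}
One expects every pseudo-split morphism over a global function field to have property \Srj, cf.\ \cite[\S3.3]{Po}. We fall short of this in two ways. First, the characteristic has to be admissible. The first case left open is that of surfaces in characteristic $2$, where we obtain only points of degree $\leqslant2$. Second, when $f$ is not defined over a finite field, we do not know how to deduce the hypotheses of Theorems~\ref{thmCT} and~\ref{thmIff} from pseudo-splitness at the valuations which are trivial on $k$.

\begin{thebibliography}{SGA4}

\bibitem[Ab]{Ab} S.~S.~Abhyankar, \emph{Resolution of singularities of embedded algebraic surfaces}, Academic Press, 1966.

\bibitem[Al]{Al} G.~Albanese, \emph{Trasformazione birazionale di una superficie algebrica qualunque in un'altra priva di punti multipli}, Rend. Circ. Mat. Palermo \textbf{48} (1924).

\bibitem[ADF]{ADF} S.~Anscombe, P.~Dittmann, A.~Fehm, \emph{Axiomatizing the existential theory of $\FF_q(\!(t)\!)$}, Algebra Number Theory \textbf{17} (2023).

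\bibitem[AF]{AF} S.~Anscombe, A.~Fehm, \emph{The existential theory of equicharacteristic henselian valued fields}, Algebra Number Theory \textbf{10} (2016).

\bibitem[Ax]{Ax} J.~Ax, \emph{The elementary theory of finite fields}, Ann. of Math. \textbf{88} (1968).

\bibitem[Ba]{Ba} W.~Baur, \emph{On the elementary theory of pairs of real closed fields. II}, J. Symbolic Logic \textbf{47} (1982).

\bibitem[BLR]{BLR} S.~Bosch, W.~L\"utkebohmert, M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[CT]{CT} J.-L.~Colliot-Th\'el\`ene, \emph{Vari\'et\'es presque rationnelles, leurs points rationnels et leurs d\'eg\'en\'erescences}, in: Arithmetic geometry, Lecture Notes in Math. \textbf{2009}, Springer; arXiv:0809.1386.

\bibitem[Df]{Df} J.~Denef, \emph{Proof of a conjecture of Colliot-Th\'el\`ene and a diophantine excision theorem}, Algebra Number Theory \textbf{13} (2019).

\bibitem[Di]{Di} P.~Dittmann, \emph{Existential theories of henselian valued fields under a formal smoothness assumption}, arXiv:2602.20736.

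\bibitem[Fu]{Fu} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[Gr]{Gr} M.~J.~Greenberg, \emph{Rational points in Henselian discrete valuation rings}, Publ. Math. IH\'ES \textbf{31} (1966).

\bibitem[LSS]{LSS} D.~Loughran, A.~N.~Skorobogatov, A.~Smeets, \emph{Pseudo-split fibres and arithmetic surjectivity}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{53} (2020).

\bibitem[PS]{PS} A.~Perry, S.~Schreieder, \emph{Resolution of singularities in large characteristic}, in: Report on the first Jane Street Math+AI Workshop, arXiv:2612.50916.

\bibitem[Po]{Po} F.~Pop, \emph{On a conjecture of Colliot-Th\'el\`ene}, arXiv:1910.01572.

\bibitem[Pp]{Pp} D.~Popescu, \emph{N\'eron desingularization of extensions of valuation rings}, with an appendix by K.~\v Cesnavi\v cius, arXiv:1910.09123.

\bibitem[SGA4]{SGA} M.~Artin, A.~Grothendieck, J.-L.~Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Tome~3, Lecture Notes in Math. \textbf{305}, Springer, 1973.

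\bibitem[Te]{Te} M.~Temkin, \emph{Inseparable local uniformization}, J. Algebra \textbf{373} (2013).

\end{thebibliography}

\end{document}
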